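\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\begin{document}

\title{Solving B\"uchi and GR(1) games on planar graphs in subquadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\newcommand{\cores}{\textsc{Cores}}
\newcommand{\remove}{\textsc{Remove}}
\newcommand{\sweep}{\textsc{Sweep}}
\newcommand{\step}{\textsc{Step}}
\newcommand{\solve}{\textsc{Solve}}

\begin{abstract}
It is a long-standing open problem whether B\"uchi games on sparse graphs can be solved in time $O(n^{2-\varepsilon})$.
We show that they can on every class of graphs with an excluded minor, where $O(n^{3/2})$ time suffices.
On planar graphs we also break the quadratic barrier for parity games with three priorities and for GR(1) games, which we solve in time $O(n^{15/8}\log^2 n)$ for any fixed number of assumptions and guarantees.
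The problem remains open for arbitrary sparse graphs.
\end{abstract}

\section{Introduction}

In 2012 Chatterjee and Henzinger improved the classical $O(mn)$ bound for B\"uchi games with $n$ vertices and $m$ edges to $O(n^2)$~\cite{CH14}.
Improvements for dense graphs followed for generalised B\"uchi games, for parity games with three priorities, and for the GR(1) games used in reactive synthesis~\cite{CHL15,CDHL16,PPS06}.
On sparse graphs, however, the best bounds for all of these games have remained essentially quadratic.
They are $O(mn)$ for three priorities~\cite{Jur00}, $O(agmn)$ for GR(1) games with $a$ assumptions and $g$ guarantees~\cite{JP06}, and $O(n^2/\log n)$ for B\"uchi games of bounded out-degree~\cite{CJH03}.
Whether a polynomial factor can be saved is open even for B\"uchi games.
The recent polynomial algorithms for parity games (see~\cite{Fea26,Com26}) have much larger exponents and do not bear on this question.

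As far as we know, no polynomial saving was known for planar graphs either. We obtain one, with deterministic algorithms and no restriction on degrees.

\begin{theorem}\label{thm:buchi}
For every fixed graph $H$, generalised B\"uchi games with $g$ target sets on $H$-minor-free graphs can be solved in time $O(gn^{3/2})$.
On any graph given with a tree decomposition of width $w\geq 1$ and $O(n)$ bags, they can be solved in time $O(gwm\log^2 n)$.
\end{theorem}

\begin{theorem}\label{thm:gr}
GR(1) games with $a\geq 1$ assumptions and $g$ guarantees on planar graphs can be solved in time $O(ag\,n^{15/8}\log^2 n)$.
In particular, planar parity games with three priorities can be solved in time $O(n^{15/8}\log^2 n)$.
\end{theorem}

Both algorithms repeatedly remove dominions, and look for cheap ones first, as in~\cite{JPZ08,CH14}.
Theorem~\ref{thm:buchi} charges each search to a separator vertex that has been removed.
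The closest earlier work is on graphs without a second player: {\L}\k{a}cki uses separators to maintain the strongly connected components of a planar graph under deletions in total time $O(n^{3/2})$~\cite{Lac13}, and Chatterjee and {\L}\k{a}cki use them for Markov decision processes of low treewidth~\cite{CL13}.
For games of treewidth $w$, the dynamic programme of Obdr\v{z}\'alek~\cite{Obd03} is linear in $n$ for a fixed number of priorities, but exponential in $w$.

For GR(1) games the charging argument gives only $O(n^2)$, so Theorem~\ref{thm:gr} needs a second idea.
The vertices close to a connected removed region induce a graph of small treewidth, in which a search is cheap.
A dominion that this search misses contains a vertex far from the region, and a packing argument shows that this happens rarely.

We do not settle the problem for all sparse graphs: both theorems depend on small separators.

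\section{Preliminaries}

A game is played by Eve and Adam on a directed graph $G=(V,E)$ in which every vertex has a successor and belongs to one of the players.
The owner of the current vertex chooses the next one, which produces an infinite play.
A \emph{GR(1) game} has $a\geq 0$ sets of vertices called assumptions and $g\geq 1$ sets $Q_1,\dots,Q_g$ called guarantees.
Adam wins a play if it visits every assumption infinitely often and some guarantee only finitely often. Otherwise Eve wins it.
These games are determined~\cite{Mar75}, and to \emph{solve} one is to compute the vertices from which Eve has a winning strategy.

The case $a=0$ is that of \emph{generalised B\"uchi games}, and $a=0$, $g=1$ is that of \emph{B\"uchi games}.
A parity game with priorities $0,1,2$, in which the highest priority seen infinitely often decides the winner, is the case $a=g=1$: priority $1$ is the assumption and priority $2$ the guarantee.
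For priorities $1,2,3$, exchange the players.

Connectivity, neighbours, minors and treewidth refer to the underlying simple undirected graph.
We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$.

\subsubsection*{Cores.}
Our algorithms maintain a set $A$ of \emph{live} vertices, initially $V$. The other vertices are \emph{dead}.
For $X\subseteq A$, the operation $\remove(X)$ deletes from $A$ every vertex from which Adam can force a visit to $X$ in $G[A]$.
Consequently every live vertex has a live successor, and Adam's live vertices have only live successors.
If we keep a count of the live successors of each vertex, all deletions together take time $O(m)$.

A set $X\subseteq A$ is \emph{closed} if each of Adam's vertices in $X$ has a successor in $X$, and each of Eve's vertices in $X$ has all its live successors in $X$.
Unions of closed sets are closed.
A \emph{core} of $A$ is a non-empty, connected, closed set $X$ that is disjoint from some guarantee, and from each vertex of which Adam can ensure in $G[X]$ that every assumption is visited infinitely often.
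We write $\cores(U)$ for the union of the cores contained in $U$.
The first two lemmas restate the usual algorithm for GR(1) games (see~\cite{CDHL16}) in these terms.

\begin{lemma}\label{lem:test}
Let $Y_j$ be the greatest closed subset of $(U\cap A)\setminus Q_j$.
Let $W_j$ be the set of vertices from which Adam can ensure in $G[Y_j]$ that every assumption is visited infinitely often.
Then $\cores(U)=W_1\cup\dots\cup W_g$.
\end{lemma}

\begin{proof}
The set $W_j$ is closed, and Adam's winning strategies from it never leave it. Hence each of its connected components is a core.
Conversely, a core that lies in $U$ and avoids $Q_j$ is a subset of $Y_j$. Eve cannot leave it in $G[Y_j]$, so it is a subset of $W_j$.
\qed\end{proof}

Given the edges of $G[U]$ and the counts of live successors, each $Y_j$ is found in time linear in the size of $G[U]$, by discarding vertices that violate closure.
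If $a=0$, then $W_j=Y_j$.
Otherwise $W_j$ is found by solving a generalised B\"uchi game with $a$ target sets on $G[Y_j]$, with the players exchanged.

\begin{lemma}\label{lem:correct}
Suppose that only unions of cores are removed. Then Adam wins from every dead vertex. If $A$ has no core, Eve wins from every live vertex.
\end{lemma}

\begin{proof}
From a vertex deleted by $\remove(X)$, Adam can ensure that the play either reaches a vertex that died earlier, or enters a core, stays there and is won by him.
The first claim follows by induction on the removals.

For the second, apply Lemma~\ref{lem:test} with $U=V$.
Here $Y_j$ is the set of live vertices from which Eve cannot force a visit to $Q_j$ in $G[A]$.
As $W_j$ is empty, Eve has a strategy in $G[Y_j]$ under which some assumption is visited only finitely often.
She stays in $A$ and serves the guarantees cyclically.
While serving $Q_j$, she follows this strategy as long as the play is in $Y_j$, and forces a visit to $Q_j$ once it is outside $Y_j$.
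Either every guarantee is visited infinitely often, or the play eventually stays in some $Y_j$. She wins in both cases.
\qed\end{proof}

The next two lemmas say that new cores arise only next to newly dead vertices.

\begin{lemma}\label{lem:local}
Let $A_0$ be an earlier live set than $A$. If $X$ is a core of $A$ but not of $A_0$, then $N(X)$ meets $A_0\setminus A$.
\end{lemma}

\begin{proof}
The only condition that can fail for $A_0$ is closure at one of Eve's vertices. That vertex then has a successor in $A_0\setminus X$, and this successor is not in $A$.
\qed\end{proof}

\begin{lemma}\label{lem:conn}
If $A$ is obtained from $A_0$ by successively removing unions of cores, then every connected component of $A_0\setminus A$ contains a core of $A_0$.
\end{lemma}

\begin{proof}
We use induction on the removals.
A vertex deleted by $\remove(X)$ is joined, by a path of vertices deleted with it, to a current core $Y\subseteq X$.
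Either $Y$ is a core of $A_0$, or by Lemma~\ref{lem:local} it has a neighbour deleted by an earlier removal in the sequence. The induction hypothesis applies to the component of that neighbour.
\qed\end{proof}

\subsubsection*{Graphs.}
We use three known facts.
\begin{description}
\item[(F1)] For fixed $H$, an $H$-minor-free graph with $k$ vertices has $O(k)$ edges~\cite{Mad67}. In time $O(k^{3/2})$ one can find $O(\sqrt k)$ vertices whose deletion leaves components with at most $2k/3$ vertices~\cite{AST90}.
\item[(F2)] There is a constant $c\geq 1$ such that, given a planar graph with $n$ vertices and $1\leq D\leq\sqrt n$, one can find in time $O(n\log n)$ a set $B$ of $O(n/D)$ vertices such that each component of $G-B$ has $O(D^2)$ vertices and at most $cD$ neighbours. It is the boundary of an $r$-division with $r=\Theta(D^2)$~\cite{Fre87,KMS13}.
\item[(F3)] A planar graph with $k$ vertices and a rooted spanning tree has a tree decomposition with $O(k)$ bags, each the union of at most three tree paths from the root. It can be computed in time linear in $k$ and the total length of these paths~\cite{Epp99}. (Triangulate the graph, and give each face the paths to its three corners.)
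\end{description}

A \emph{dissection} of $G$ is a rooted forest of connected vertex sets, called \emph{pieces}, whose roots are the components of $G$.
Each piece $P$ has a non-empty \emph{separator} $S_P\subseteq P$.
Its children are the components of $P\setminus S_P$, and each has at most $2|P|/3$ vertices.
The depth is therefore $O(\log n)$, any two pieces are nested or disjoint, and $N(P)$ is contained in the separators of the proper ancestors of $P$.

For $H$-minor-free graphs, (F1) yields a dissection with $|S_P|=O(\sqrt{|P|})$ in time $O(n^{3/2})$.
Giving each piece the bag formed by its own and its ancestors' separators yields a tree decomposition of width $O(\sqrt n)$ in the same time.

From a tree decomposition of width $w$ with $O(n)$ bags we get a dissection with $|S_P|\leq w+1$ in time $O((nw+m)\log n)$.
For this, choose in each piece a bag that is a balanced separator, and pass the restricted decompositions to the children.

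\section{The Algorithm}

Fix a dissection and a threshold $r$, and call a piece \emph{small} if it has at most $r$ vertices.
Each small piece is either \emph{clean} or \emph{dirty}, and initially all are dirty.
From now on, $\remove$ also marks as dirty every small piece that contains a neighbour of a deleted vertex.
Algorithm~\ref{alg:sweep} removes cores until none is left in a small piece. We call one iteration of its loop a \emph{test} of $P$.

\begin{algorithm}
\caption{$\sweep$}\label{alg:sweep}
\begin{algorithmic}[1]
\WHILE{some small piece is dirty}
\STATE let $P$ be a dirty small piece of greatest depth; mark $P$ clean
\STATE $\remove(\cores(P))$
\ENDWHILE
\end{algorithmic}
\end{algorithm}

For generalised B\"uchi games we take $r=n$, and $\sweep$ is the whole algorithm.

For GR(1) games, let $G$ be planar. We may assume that it is connected, as components can be solved separately. We take
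\[
r=n^{7/8}\qquad\text{and}\qquad D=n^{5/16}.
\]
Let $B$ be given by (F2), and call the components of $G-B$ \emph{cells}.
The \emph{cell graph} $\Gamma$ is the minor of $G$ obtained by contracting every cell to a node.
A vertex of $B$ has weight $1$ and a cell $C$ has weight $|N(C)|$, so all weights are at most $cD$.
The \emph{distance} between two vertices of $B$ is the least total weight of the nodes on a path of $\Gamma$ between them, ends included.

For a connected set $Z\subseteq V$, let $B_Z$ consist of the vertices of $B\setminus Z$ within distance $4cD$ of some vertex of $B\cap Z$. The \emph{band} of $Z$ is
\[
U(Z)=B_Z\cup\bigl(V\setminus(B\cup Z)\bigr).
\]

Algorithm~\ref{alg:solve} searches for cores in three ways: in small pieces, in the band of a component of the dead set that has just grown, and, when both fail, in the whole graph.
It uses the following subroutine.
\begin{quote}
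$\step(X)$: call $\remove(X)$, then $\sweep$, and then \emph{flag} every connected component of the dead set that contains a vertex deleted during this step.
\end{quote}
Components merge only through newly dead vertices, so a component that absorbs a flagged one is itself flagged.
An iteration of the outer loop is a \emph{phase}.

\begin{algorithm}
\caption{$\solve$}\label{alg:solve}
\begin{algorithmic}[1]
\STATE $\sweep$
\WHILE{$X:=\cores(V)$ is not empty}\label{line:global}
\STATE $\step(X)$
\WHILE{some component $Z$ of the dead set is flagged}
\STATE unflag $Z$
\STATE $\step(\cores(U(Z)))$\label{line:band}
\ENDWHILE
\ENDWHILE
\RETURN $A$
\end{algorithmic}
\end{algorithm}

\section{Correctness}

\begin{lemma}\label{lem:clean}
Between tests, no clean piece contains a core.
\end{lemma}

\begin{proof}
Initially no piece is clean.
Suppose that a small piece $P$ contains a core $Y$ after some removal, and that $P$ was either clean before the removal or was the piece being tested.
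In the first case $Y$ was not a core before the removal, by induction.
In the second case it was not one either, since it would have been deleted.
By Lemma~\ref{lem:local} the removal deleted a neighbour of $Y$, so $P$ is now dirty.
\qed\end{proof}

Both algorithms terminate, since pieces become dirty and components become flagged only when vertices die.
Both remove only unions of cores.
With $r=n$ every core lies in a small piece, so by Lemma~\ref{lem:clean} none is left after $\sweep$.
None is left after $\solve$ either, by the condition in line~\ref{line:global}.
By Lemma~\ref{lem:correct}, the final set $A$ is Eve's winning region in both cases.

\section{Analysis}

We first bound the work of $\sweep$, which gives Theorem~\ref{thm:buchi}, and then the two other kinds of search.

\begin{lemma}\label{lem:count}
Over all calls of $\sweep$ in either algorithm, a small piece $P$ is tested at most $1+|S_P|+|N(P)|$ times.
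\end{lemma}

\begin{proof}
We show that a vertex of $S_P\cup N(P)$ dies between the starts of any two consecutive tests of $P$.
At the start of the earlier test, all proper descendants of $P$ are clean, and $P$ is then marked clean.
Consider the first removal that makes $P$ dirty again.
Whenever a descendant of $P$ is marked dirty, so is $P$. Hence this removal does not come from a test of a proper descendant.

Suppose that it comes from the earlier test of $P$ itself.
By Lemma~\ref{lem:clean}, the cores found by this test lie in no child of $P$.
Being connected, they meet $S_P$.

Otherwise $P$ contains no core just before the removal, again by Lemma~\ref{lem:clean}.
The removal deletes a vertex $v$ with a neighbour in $P$, so $v\in P\cup N(P)$.
By Lemma~\ref{lem:conn}, the component of $v$ in the set deleted by this removal contains a core, and so is not a subset of $P$.
It therefore meets $N(P)$.
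\qed\end{proof}

Say that a piece has \emph{order} $s$, where $s$ is a power of $3/2$, if $2s/3<|P|\leq s$.
The following count is the usual one for nested dissection~\cite{GT87}.

\begin{lemma}\label{lem:sum}
In an $H$-minor-free graph, the separators of all pieces of order at least $s$ contain $O(n/\sqrt s)$ vertices in total.
The small pieces of order $s$ are tested $O(n/\sqrt s)$ times in total.
\end{lemma}

\begin{proof}
Pieces of the same order $s$ are disjoint, so there are $O(n/s)$ of them, and their separators have $O(n/\sqrt s)$ vertices in total.
Summing a geometric series gives the first claim.

Keep the separators of the pieces of order greater than $s$, contract each piece of order $s$ to a node, and delete all other vertices.
The result is a minor of $G$ with $O(n/\sqrt s)$ vertices, and hence with $O(n/\sqrt s)$ edges by (F1).
The sum of $|N(P)|$ over the pieces of order $s$ is at most this number of edges.
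Lemma~\ref{lem:count} gives the second claim.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:buchi}]
We store the edges of $G[P]$ for every piece, and keep the dirty pieces in one list per depth.
Building the edge lists, and all deletions and markings, take time $O(m\log n)$.
Choosing the piece to test takes time $O(\log n)$.
As $a=0$, computing $\cores(P)$ takes $O(g)$ times the size of $G[P]$.

In the $H$-minor-free case there are $O(n)$ tests by Lemma~\ref{lem:sum}, and those of order $s$ cost $O(n/\sqrt s)\cdot O(gs)=O(gn\sqrt s)$.
The sum over all orders is $O(gn^{3/2})$.

In the case of width $w$ we have $|S_P|+|N(P)|=O(w\log n)$ for every piece.
The sizes of the graphs $G[P]$ add up to $O(m\log n)$, so Lemma~\ref{lem:count} gives $O(gwm\log^2 n)$.
\qed\end{proof}

We turn to $\solve$. Searching a band is cheap because of the next lemma.

\begin{lemma}\label{lem:band}
For every connected set $Z$, a tree decomposition of $G[U(Z)]$ with $O(n)$ bags and width $O(D)$ can be computed in time $O(nD)$.
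\end{lemma}

\begin{proof}
Call the components of $G-(B\cup Z)$ \emph{fragments}. Each lies in a cell.
Let $M$ be the planar minor of $G$ in which $Z$ is contracted to a node $z$ and each fragment is contracted to a node.
Give $z$ weight $0$, each vertex of $B\setminus Z$ weight $1$, and each fragment $K$ weight $|N(K)\cap B|$. A fragment weighs no more than its cell.

We claim that each $b\in B_Z$ is joined to $z$ by a path of $M$ of weight at most $4cD$.
Take a path of $\Gamma$ of at most this weight from $b$ to $B\cap Z$.
Let $x$ be its first node that is a vertex of $Z$ or a cell meeting $Z$.
The part of the path before $x$ is also a path of $M$, with the same weights.
If $x\in Z$, the last node of this part is adjacent to $z$.
If $x$ is a cell, that last node is a vertex of $B$ with a neighbour $u$ in $x$.
Then either $u\in Z$, or $u$ lies in a fragment of $x$, and this fragment is adjacent to $z$ because $x$ is connected and meets $Z$.
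This proves the claim.

Let $M'$ be induced by the nodes that are joined to $z$ by a path of weight at most $5cD$.
It contains $B_Z$ and every fragment with a neighbour in $B_Z$.
Apply (F3) to $M'$ with a tree of lightest paths from $z$. Each bag has weight at most $15cD$.

In each bag, replace every fragment by its neighbours in $B_Z$, and drop all other nodes outside $B_Z$.
The bags now have at most $15cD$ vertices.
Those containing a given $b\in B_Z$ still form a subtree, since every fragment adjacent to $b$ shared a bag with $b$.
So we have a tree decomposition of $G[B_Z]$ in which each set $N(K)\cap B_Z$ lies in some bag.

Finally, each fragment $K$ is planar and has $O(D^2)$ vertices.
It therefore has a tree decomposition of width $O(D)$, computable in time $O(|K|D)$.
Add $N(K)\cap B_Z$ to all its bags, and attach it to a bag that contains this set.
The result is a tree decomposition of $G[U(Z)]$.
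The lightest paths are found in time $O(n\log n)$ and have $O(D)$ nodes each, so the total time is $O(nD)$.
\qed\end{proof}

\begin{lemma}\label{lem:flags}
Line~\ref{line:band} is executed $O(n/\sqrt r)$ times.
\end{lemma}

\begin{proof}
Let $S$ be the union of the separators of the pieces that are not small. By Lemma~\ref{lem:sum}, $|S|=O(n/\sqrt r)$.
A connected set that avoids $S$ lies in a small piece.
All small pieces are clean at the start of a step, so at that moment every core meets $S$.
By Lemma~\ref{lem:conn}, each component flagged by the step contains a vertex of $S$ that died in the step.
At most $|S|$ flags are therefore ever set, and each execution of line~\ref{line:band} consumes one.
\qed\end{proof}

It remains to count the phases. We will extract from them vertices of $B$ that are far apart, and there cannot be many of those.

\begin{lemma}\label{lem:pack}
If $b_1,\dots,b_J\in B$ are at pairwise distance greater than $4cD$, then $J=O(n/D^2)$.
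\end{lemma}

\begin{proof}
Assume $J\geq 2$. Let $T$ be a minimal subtree of $\Gamma$ that contains $B$, rooted at a vertex of $B$.
No cell is a leaf of $T$, and no two cells are adjacent.
So every cell in $T$ has a child in $B$, and $T$ contains at most $|B|$ cells.
Their total weight is the number of edges of $\Gamma$ between them and $B$, which is $O(|B|)$ by planarity.
Hence $T$ has weight $O(n/D)$.

For each $i$, take the path in $T$ from $b_i$ to some other $b_j$, and let $\pi_i$ be its longest prefix of weight at most $2cD$.
This prefix is proper and the next node has weight at most $cD$, so $\pi_i$ has weight greater than $cD$.
If two of the prefixes shared a node, their starting vertices would be within distance $4cD$.
They are therefore disjoint, and $JcD=O(n/D)$.
\qed\end{proof}

\begin{lemma}\label{lem:phases}
There are $O(n/D^2)$ phases.
\end{lemma}

\begin{proof}
Suppose that there are $J+1$ phases, and let $A_j$ be the live set at the start of phase $j$.
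Let $Y_{J+1}$ be any core of $A_{J+1}$.
For $j=J,\dots,1$ we define, from a core $Y_{j+1}$ of $A_{j+1}$, a set $Z_j$, a vertex $b_j$, and a core $Y_j$ of $A_j$.

Phase $j$ begins by removing all cores of $A_j$, so $Y_{j+1}$ is not one of them.
By Lemma~\ref{lem:local}, some vertex of $N(Y_{j+1})$ dies in phase $j$. Let $v$ be one that dies last.
By the same lemma, $Y_{j+1}$ is a core from the end of the step in which $v$ dies until the end of the phase.
That step flags the component of $v$, and the phase ends only when no flag is left.
So line~\ref{line:band} is later executed in phase $j$ for a component that contains $v$. Let $Z_j$ be this component, as it is at that moment.

The core $Y_{j+1}$ survives this search, so it is not contained in $U(Z_j)$.
It is also disjoint from $Z_j$.
Hence it contains a vertex $b_j\in B$ at distance greater than $4cD$ from every vertex of $B\cap Z_j$.
Moreover, $v$ died in phase $j$, so by Lemma~\ref{lem:conn} the set $Z_j$ contains a core of $A_j$. Let $Y_j$ be such a core.

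For $j<J$, the set $Z_j$ is connected and has a neighbour in $Y_{j+1}\subseteq Z_{j+1}$.
As $Z_{j+1}$ is a component of a later dead set, $Z_j\subseteq Z_{j+1}$.
For $i<j$ we thus have
\[
b_i\in Y_{i+1}\subseteq Z_{i+1}\subseteq Z_j ,
\]
so the distance between $b_i$ and $b_j$ is greater than $4cD$.
Lemma~\ref{lem:pack} now bounds $J$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:gr}]
By Lemma~\ref{lem:test}, computing $\cores(U)$ amounts to solving $g$ generalised B\"uchi games with $a$ target sets on subgraphs of $G[U]$.
By Theorem~\ref{thm:buchi} this takes time $O(ag|U|^{3/2})$.
For a band, Lemma~\ref{lem:band} and the second part of Theorem~\ref{thm:buchi} give $O(ag\,nD\log^2 n)$ instead.

By Lemma~\ref{lem:sum}, the tests of small pieces of order $s$ cost $O(n/\sqrt s)\cdot O(ag\,s^{3/2})=O(ag\,ns)$.
Over all orders of small pieces this is $O(ag\,nr)$.
Lemmas~\ref{lem:flags} and~\ref{lem:phases} bound the number of executions of lines~\ref{line:band} and~\ref{line:global}.
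Recomputing the components of the dead set takes time $O(n)$ per step, and the preprocessing takes time $O(n^{3/2})$.
The total is
\[
O\Bigl(ag\Bigl(nr+\frac{n}{\sqrt r}\cdot nD\log^2 n+\frac{n}{D^2}\cdot n^{3/2}\Bigr)\Bigr).
\]
With $r=n^{7/8}$ and $D=n^{5/16}$, each of the three terms is $O(n^{15/8}\log^2 n)$.
\qed\end{proof}

\begin{remark}
Lemma~\ref{lem:count} holds for every number of assumptions.
So $\sweep$ with $r=n$, using Theorem~\ref{thm:buchi} for its tests, solves GR(1) games of treewidth $w$ in time $O(ag\,w^2m\log^4 n)$, given a decomposition as in that theorem.
On planar graphs the same algorithm only yields $O(ag\,n^2)$. The saving in Theorem~\ref{thm:gr} comes from the bands.
\end{remark}

\section{Conclusion}

B\"uchi and generalised B\"uchi games can be solved in truly subquadratic time on every class of graphs with an excluded minor.
On planar graphs, so can GR(1) games and parity games with three priorities.

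The argument stops at three priorities.
With four, our bound for searching a band grows to $nD^2$ up to logarithmic factors, which cancels the saving from having only $n/D^2$ phases.
Whether every fixed number of priorities admits a subquadratic algorithm on planar graphs, and whether B\"uchi games admit one on all sparse graphs, are still open.

\end{document}
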